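\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{quest}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mult}{\operatorname{Mult}}
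\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\tr}{\operatorname{tr}}

\title{Maximal abelian subalgebras of the free Hardy algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Cohn and Bergman, two formal power series, or two polynomials, in non-commuting variables commute only when both are functions of a third one. We solve the corresponding problem for analytic functions in the non-commutative unit row-ball. Up to complete isomorphism, the maximal abelian subalgebras of the free Hardy algebra are exactly the non-trivial multiplier algebras of vector--valued sub-Hardy Hilbert spaces in the disk. In the algebra of all holomorphic non-commutative functions, they are exactly the non-trivial algebras of holomorphic functions in the disk defined by conditions on finite jets. Every open Riemann surface occurs, and Bergman's theorem fails even for free inner functions. As an application, the bounded functions on any non-commutative domain containing a ball about the origin embed, almost completely isometrically, as a weak-$*$ closed subalgebra of the free Hardy algebra in two variables.
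\end{abstract}

\section{Introduction}

This paper describes the algebras formed by commuting analytic functions of several non-commuting variables. The description is in terms of sub-Hardy Hilbert spaces in the unit disk, $\D$, and it is obtained with the help of their non-commutative (NC) counterparts. We begin with the algebraic results which motivate the problem.

Fix an integer $d\geq 2$ and non-commuting variables $z=(z_1,\dots,z_d)$. Two words in these variables commute only if they are powers of a common word. The same principle governs linear combinations of words, although the proofs lie much deeper.

\begin{thmA}[Cohn, Bergman] \label{CB}
The centralizer of a non-constant element of the ring $\C\langle\!\langle z\rangle\!\rangle$ of formal power series is $\C[[h]]$, for some series $h$ with $h(0)=0$. The centralizer of a non-constant element of the free algebra $\C\langle z\rangle$ is $\C[h]$, for some free polynomial $h$.
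\end{thmA}

The first statement is due to Cohn, see \cite[Chapter 6]{Cohn} or \cite[Chapter 9]{Loth}, and the second to Bergman \cite{Berg}. Two further cases were settled recently. In a free group algebra, centralizers are polynomial or Laurent polynomial rings \cite{MM}. In the skew field of NC rational functions they are function fields of genus zero or one \cite{Vol}. Each time the centralizer is a ring of functions on a curve, and very few curves are possible.

The analytic functions lie between the polynomials and the formal series. The \emph{NC unit row-ball}, $\B^d_\N=\bigsqcup_n\B^d_n$, consists of the $d$-tuples $Z$ of $n\times n$ matrices with $\sum Z_jZ_j^*<I$. Let $\sO_d$ be the algebra of NC functions which are holomorphic on each $\B^d_n$. Its bounded elements form the \emph{free Hardy algebra}, $\bH^\infty_d$. This is the left multiplier algebra of the full Fock space, $\bH^2_d$, and is also known as the non-commutative analytic Toeplitz algebra. Much is known about its invariant subspaces, ideals and automorphisms \cite{AP,DP-inv,DP-alg,Sham}. Jury and Martin \cite{JM} have developed a theory of sub-Hardy Hilbert spaces in $\bH^2_d$, which links operator--range spaces, de Branges--Rovnyak spaces and inner columns to Popescu's factorization of multi-Toeplitz operators. To our knowledge, however, the analytic case of Theorem \ref{CB} has not been resolved.

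\begin{quest} \label{Q}
What are the maximal abelian subalgebras of $\bH^\infty_d$ and of $\sO_d$? Are two commuting elements always analytic functions of a third?
\end{quest}

By Cohn's theorem, the maximal abelian subalgebras of either algebra are the centralizers of its non-constant elements. The centralizer of $z_1$ in $\bH^\infty_d$ is a copy of $H^\infty$, and Theorem \ref{CB} suggests that there should be few other examples. In fact, every multiplier algebra in the disk with a non-constant element appears.

An \emph{analytic Hilbert space} will mean a non-zero Hilbert space, $\cH$, of holomorphic functions $\D\to\ell^2$ with bounded point evaluations. It is \emph{sub-Hardy} if it is contractively contained in $H^2\otimes\ell^2$. We write $\Mult\cH$ for the operator algebra of scalar functions $\psi\in\sO(\D)$ with $\psi\cH\subseteq\cH$. Our main result is the following classification.

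\begin{thm*}[Theorem \ref{masa}]
Every maximal abelian subalgebra of $\bH^\infty_d$ is completely isometrically isomorphic to $\Mult\cH$ for a sub-Hardy space $\cH$. Conversely, if $\cH$ is any analytic Hilbert space with $\Mult\cH\neq\C$ and $\epsilon>0$, then $\Mult\cH$ is $(1+\epsilon)$-completely isomorphic to a maximal abelian subalgebra of $\bH^\infty_d$.
\end{thm*}

This class is larger than it may seem. Besides the multipliers of the Dirichlet space, it includes $H^\infty$ of every bounded domain in $\C^n$ and the multiplier algebra of the Drury--Arveson space (Corollary \ref{domains}).

For $\sO_d$ the answer is algebraic. Call a unital subalgebra $\cA\subseteq\sO(\D)$ \emph{jet-closed} if
$$ \cA=\bigcap_q\big(\cA+q\,\sO(\D)\big), $$
where $q$ runs over the non-zero polynomials. That is, $\cA$ is cut out by linear conditions, each involving finitely many derivatives at finitely many points. Conditions of this kind go back to Bishop \cite{Bish}.

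\begin{thm*}[Theorems \ref{structure} and \ref{inner}]
Up to isomorphism, the maximal abelian subalgebras of $\sO_d$ are exactly the jet-closed algebras $\cA\neq\C$. Each such $\cA$ has a realization which is completely isometric on $\cA\cap H^\infty$ and takes inner functions to free inner functions.
\end{thm*}

Consequently $\sO(\Sigma)$ is a centralizer for every open Riemann surface $\Sigma$. Moreover, there are commuting free inner functions which are not functions of any one element of $\sO_d$, so the second part of Question \ref{Q} has a negative answer. The construction behind Theorem \ref{masa} does not use commutativity, and it also gives an embedding theorem.

\begin{cor*}[Corollary \ref{universal}]
Let $\Omega$ be an NC domain, in finitely many variables, which contains a row-ball about $0$. For every $\epsilon>0$, the algebra of bounded NC functions on $\Omega$ is $(1+\epsilon)$-completely isomorphic to a weak-$*$ closed subalgebra of $\bH^\infty_2$.
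\end{cor*}

In Section \ref{sect:surface} we assemble the eigenvalues of a centralizer into a Riemann surface. The two converse statements use the two kinds of sub-Hardy space studied in \cite{JM}. In Section \ref{sect:weights} we restrict functions of $z_1$ to the range of a multiplier, obtained by factoring Toeplitz operators. In Section \ref{sect:inner} we restrict functions of an inner function to the orthogonal complement of a de Branges--Rovnyak space. Only Toeplitz operators that are bounded below need to be factored, so our results are independent of the factorization question considered in \cite{JM}. We do not know whether $\epsilon$ can always be taken to be $0$.

\section{Background and Notation}

\subsection{Holomorphic NC functions}

We identify $f\in\sO_d$ with its Taylor series, $f=\sum f_j$, where $f_j$ is a homogeneous free polynomial of degree $j$ \cite{KVV}. A formal series belongs to $\sO_d$ if and only if $\sum f_j(Z)$ converges locally uniformly on every $\B^d_n$. Since $\B^d_n$ is balanced, this means that $\sum f_j(Z)$ is the Taylor series of a holomorphic function on $\B^d_n$. Passing from $Z$ to $Z\oplus0$ shows that it suffices to check this for infinitely many $n$. If $f(0)\neq0$, then $f^{-1}$ denotes the formal inverse.

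For a matrix, $F$, of formal series we put $\|F\|:=\sup_{Z\in\B^d_\N}\|F(Z)\|$, and $\|F\|:=\infty$ if some entry is not in $\sO_d$. The $\ell^2$ norm of the coefficients is $\|F\|_2$. If $F(0)=0$ and $\|F\|\leq1$, then $\|F(Z)\|<1$ by the Schwarz lemma. A homomorphism $\Phi$ is a \emph{$(1+\epsilon)$-complete isomorphism} onto its range if $\|x\|\leq\|\Phi(x)\|\leq(1+\epsilon)\|x\|$ for every matrix $x$ over its domain.

We record one consequence of Theorem \ref{CB}. Suppose that $h(0)=0$ and that the lowest homogeneous term of $h$ is not a proper power; for example, it may be linear. Then the formal centralizer of any non-constant element of $\C[[h]]$ is $\C[[h]]$. Indeed, this centralizer is some $\C[[h']]$ containing $h$, and $h$ must have order one as a series in $h'$.

\subsection{Multipliers of Fock space}

The Fock space, $\bH^2_d$, consists of the series with $\|f\|_2<\infty$. Inner products are linear in the second argument, $\cP_N$ is the space of free polynomials of degree at most $N$, and $R_j$ is right multiplication by $z_j$. We identify $F\in\bH^\infty_d$ with left multiplication by $F$, whose norm is $\|F\|$ \cite{Pop-holo,SSS}. A multiplier is \emph{inner} if it is isometric. The following facts are standard; left and right are interchanged relative to \cite{JM}.

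\begin{enumerate}
\item[(B1)] $\bH^\infty_d$ is the commutant of the $R_j$ \cite{DP-inv}. On bounded sets, weak-$*$ convergence is coefficientwise convergence. It implies strong convergence of the adjoints, since these preserve each $\cP_N$. Convergence in $\bH^2_d$ implies locally uniform convergence on each $\B^d_n$.

\item[(B2)] \emph{Beurling theorem} \cite{AP,DP-inv}. A non-zero closed $R$-invariant subspace $\cM$ has a non-zero wandering space, $\cM\ominus\sum R_j\cM$, and each unit vector $\Theta$ in it is inner. If $\Theta$ spans the wandering space, then $\cM=\Theta\bH^2_d$.

\item[(B3)] \emph{Toeplitz factorization} \cite{Pop-factor,Pop-entropy}. If $P$ is positive and invertible on $\bH^2_d\otimes\C^n$ and $R_j^*PR_k=\delta_{jk}P$, then $P=W^*W$ for an invertible $W\in\bH^\infty_d\otimes\C^{n\times n}$.

\item[(B4)] \emph{Commutant lifting} \cite{Pop-dil}. Let $\mathcal D\subseteq\bH^2_d\otimes\C^m$ be closed and $R^*$-invariant, and let $C:\mathcal D\to\bH^2_d\otimes\C^n$ be bounded with $CR_j^*=R_j^*C$. Then $C=U^*|_{\mathcal D}$ for an $m\times n$ multiplier $U$ with $\|U\|=\|C\|$.

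\item[(B5)] For $X\in\B^d_n$ and $y,v\in\C^n$, the kernel vector $K\{X,y,v\}$ represents $f\mapsto y^*f(X)v$, and $F^*K\{X,y,v\}=K\{X,F(X)^*y,v\}$. Every NC rational function in $\bH^2_d$ is a kernel vector \cite[Theorem A]{JMS}. Hence if $F^*$ has an NC rational eigenvector with eigenvalue $\overline x$, then $x$ is an eigenvalue of some $F(X)$.

\item[(B6)] If $y_1,\dots,y_m$ are inner, vanish at $0$ and have orthogonal ranges, then $F\mapsto F(y)$ is unitarily equivalent to an ampliation of $\bH^\infty_m$, by the Wold decomposition \cite{Pop-dil}. It is therefore completely isometric and preserves inner functions.
\end{enumerate}

\section{The Riemann surface of a centralizer} \label{sect:surface}

\begin{thm} \label{structure}
Let $\cC$ be the centralizer in $\sO_d$ of a non-constant $f\in\sO_d$. There are an isomorphism $g\mapsto\widetilde g$ of $\cC$ onto a jet-closed algebra $\cA\subseteq\sO(\D)$ and a sequence of matrices $T_k$, with spectra in $\D$, so that for every matrix $g$ over $\cC$,
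\begin{equation} \label{norms}
\sup_{x\in\D}\|\widetilde g(x)\|\leq\|g\|=\sup_k\|\widetilde g(T_k)\|.
\end{equation}
\end{thm}

We use the classical Riemann surface of a collection of analytic germs; compare Royden \cite{Roy}. A \emph{family} on a possibly disconnected Riemann surface is a collection $(\alpha_g)_{g\in\cC}$ of holomorphic functions in which $\alpha_f$ is non-constant on every component.

\begin{lemma} \label{germs}
There is a possibly disconnected Riemann surface, $\mathscr S$, with a family $(\widehat g)$, so that every family equals $(\widehat g\circ\sigma)$ for a unique holomorphic map $\sigma$ into $\mathscr S$.
\end{lemma}
\begin{proof}
Call a family on a disk $|s|<\delta$ \emph{reduced} if $\alpha_f=c+s^k$ and the exponents occurring in the Taylor series of the $\alpha_g$ have greatest common divisor $1$. Let $\mathscr S$ be the set of germs at $0$ of reduced families, modulo the rotations $s\mapsto\omega s$ with $\omega^k=1$, and let $\widehat g$ take the value $\alpha_g(0)$. Near a point $\zeta$, any family has $\alpha_f=c+s^k$ in a suitable coordinate. It is then a reduced family in $s^e$, where $e$ is the greatest common divisor of the exponents. This defines $\sigma(\zeta)$.

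For a reduced family $\sigma$ is injective. Indeed, $\sigma(s)=\sigma(s')$ with $s\neq0$ forces $s'=\omega s$ and $\alpha_g(\omega\,\cdot)=\alpha_g$ for all $g$, so that $\omega=1$. These injections are the charts of $\mathscr S$. If two charts over the same disk $|\widehat f-c|<\delta$ meet, the identity theorem shows that they differ by a rotation. Hence $\mathscr S$ is Hausdorff. Finally, $\sigma$ is unique because a non-constant reparametrization does not change the reduced germ.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Assume that $f(0)=0$. By Theorem \ref{CB}, the formal centralizer of $f$ is $\C[[h]]$, and after a change of parameter $f=h^m$. Each $g\in\cC$ is $\psi_g(h)$ for a unique formal series $\psi_g$.

\emph{Step 1: spectral curves.} Let $f_\kappa$ be the lowest homogeneous term of $f$. As in the generic matrix approach to Bergman's theorem \cite{BRZ}, we work with a large prime $n$. By Amitsur's theorem, the generic $n\times n$ matrices generate a division algebra of degree $n$ \cite[Chapter 3]{Row}. Some commutator $[f_\kappa,z_j]$ is non-zero, and it is not an identity of $n\times n$ matrices once $2n>\kappa+1$. So $f_\kappa$ is not central, and since $n$ is prime its characteristic polynomial is irreducible. Therefore the set $\mathcal G_n$ of those $Z\in\B^d_n$ for which $f_\kappa(Z)$ has $n$ distinct non-zero eigenvalues is open and has full measure.

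Fix $Z\in\mathcal G_n$. Let $\Sigma_Z$ be the normalization of the curve
$$ \{(t,\lambda)\in\D\times\C:\ \det(\lambda-f(tZ))=0\}, $$
and let $\tau:\Sigma_Z\to\D$ be the projection, a proper map of degree $n$. For $t$ outside a discrete set, $f(tZ)$ has simple spectrum. Its rank one spectral idempotents define a meromorphic matrix function $E$ on $\Sigma_Z$. For $g\in\cC$ and such $t$,
\begin{equation} \label{spectral}
g(tZ)=\sum_{\tau(\zeta)=t}\alpha_g(\zeta)E(\zeta),\qquad\alpha_g(\zeta):=\tr\big(g(tZ)E(\zeta)\big).
\end{equation}
Being an eigenvalue of $g(tZ)$, $\alpha_g$ is locally bounded, and hence holomorphic on $\Sigma_Z$. The map $g\mapsto\alpha_g$ is a homomorphism.

Near $t=0$, a holomorphic change of basis diagonalizes $t^{-\kappa}f(tZ)$. So $\Sigma_Z$ has $n$ separate sheets over $0$, on which the eigenvalues $\lambda_i(t)$ of $f(tZ)$ are distinct non-constant functions. Each component of $\Sigma_Z$ contains one of these sheets. Thus $(\alpha_g)$ is a family, and Lemma \ref{germs} gives a map $\sigma_Z:\Sigma_Z\to\mathscr S$.

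\emph{Step 2: connectedness.} The formal matrix series $h(tZ)$ commutes with $f(tZ)$. In the basis above it is therefore diagonal, with entries $\eta_i(t)$ obeying $\eta_i^m=\lambda_i$. Hence each $\eta_i$ is convergent and non-constant, and $\alpha_g=\psi_g\circ\eta_i$ on the $i$th sheet. Choosing a coordinate in which $\eta_i$ is a monomial shows that all the $\psi_g$ converge on a common disk. They form a family there, with associated map $\iota$. By uniqueness, $\sigma_Z=\iota\circ\eta_i$ on the $i$th sheet near $0$. The image of every component of every $\Sigma_Z$ therefore contains $\iota(0)$, and
$$ \Sigma:=\bigcup_n\bigcup_{Z\in\mathcal G_n}\sigma_Z(\Sigma_Z) $$
is a connected open subset of $\mathscr S$. It is not compact, since $\widehat f$ is non-constant. The homomorphism $g\mapsto\widehat g\in\sO(\Sigma)$ is injective, because $\widehat g\circ\iota=\psi_g$.

\emph{Step 3: the range.} Suppose that $\psi\in\sO(\Sigma)$ can be matched by some $\widehat g$, to any given order, on any given finite set. We claim that the formal series $G:=(\psi\circ\iota)(h)$ belongs to $\sO_d$. It then follows that $G\in\cC$ and $\widehat G=\psi$.

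For $Z\in\mathcal G_n$ put $\Psi(t):=\sum_{\tau(\zeta)=t}\psi(\sigma_Z(\zeta))E(\zeta)$. This is holomorphic off a discrete subset of $\D$. Given $t_0$, choose $g$ so that $\psi-\widehat g$ vanishes on $\sigma_Z(\tau^{-1}(t_0))$ to an order exceeding that of the poles of $E$ over $t_0$. By (\ref{spectral}), $\Psi(t)-g(tZ)$ is bounded near $t_0$. So $\Psi$ is holomorphic in $\D$, and by Step 2 its Taylor series is $\sum G_j(Z)t^j$. Replacing $Z$ by a slightly larger multiple, we find that $G_j(Z)\to0$ for all $Z\in\mathcal G_n$.

We finish by Hartogs' argument. By Baire's theorem the $G_j$ are uniformly bounded on some ball. Since $G_j$ has degree $j$, the plurisubharmonic functions $u_j:=\|G_j(\cdot)\|^{1/j}$ are then uniformly bounded on $\B^d_n$. They obey $\limsup u_j\leq1$ almost everywhere. Dominated convergence and the sub-mean value inequality give $\limsup_j\sup_Ku_j\leq1$ for every compact $K\subset\B^d_n$. As $u_j(rZ)=ru_j(Z)$, the series $\sum G_j$ converges locally uniformly. This proves the claim.

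\emph{Step 4: passage to the disk.} The universal cover of $\Sigma$ is $\D$ or $\C$, and squaring maps a suitable half-plane onto $\C$. So there is a holomorphic surjection $\pi:\D\to\Sigma$. Put $\widetilde g:=\widehat g\circ\pi$, and let $\cA$ be the algebra of these functions. If $\phi\in\cA+q\sO(\D)$ for all $q$, then $\phi$ is constant on the fibres of $\pi$. Hence $\phi=\psi\circ\pi$ for some $\psi\in\sO(\Sigma)$, and Step 3 applies to $\psi$. Thus $\cA$ is jet-closed.

The range of $E(\zeta)$ consists of common eigenvectors for the matrices $g(tZ)$. This gives the inequality in (\ref{norms}) on a dense set of $x$, and hence everywhere. Next, choose countably many points $tZ$ at which $f(tZ)$ has simple spectrum, dense in $\B^d_n$ for every large prime $n$. For each of them set $T:=\sum_{\tau(\zeta)=t}x_\zeta E(\zeta)$, where $\pi(x_\zeta)=\sigma_Z(\zeta)$. Then $\widetilde g(T)=g(tZ)$ by (\ref{spectral}), which gives the equality.
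\end{proof}

\section{Toeplitz weights and maximal abelian subalgebras} \label{sect:weights}

\begin{thm} \label{masa}
Let $d\geq2$.
\begin{enumerate}
\item[\emph{(i)}] Every maximal abelian subalgebra of $\bH^\infty_d$ is completely isometrically isomorphic to $\Mult\cH$ for a sub-Hardy space $\cH$.
\item[\emph{(ii)}] Let $\cH$ be an analytic Hilbert space with $\Mult\cH\neq\C$, and let $\epsilon>0$. There is a contractive $a\in\bH^\infty_d$ with $a(0)\neq0$ so that $\psi\mapsto a^{-1}\psi(z_1)a$ is a $(1+\epsilon)$-complete isomorphism of $\Mult\cH$ onto a maximal abelian subalgebra of $\bH^\infty_d$.
\end{enumerate}
\end{thm}

The multiplier $a^{-1}\psi(z_1)a$ represents the action of $\psi(z_1)$ on the operator--range space of $a$. We will show that a suitable choice of $a$ imposes any countable set of finite--dimensional norm conditions on $\psi$. This works in any number, $m$, of variables. Put
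$$ y_j:=z_2^{j-1}z_1\quad(1\leq j\leq m),\qquad v_i:=z_2^mz_1^iz_2\quad(i\geq1). $$
None of these words is a prefix of another, so they are inner with orthogonal ranges. If $T=SXS^{-1}$ is jointly similar to $X\in\B^m_\N$, we write $F(T):=SF(X)S^{-1}$.

\begin{prop} \label{weights}
Let $\cT$ be a countable set of $m$-tuples of matrices, each similar to a point of $\B^m_\N$, and put $\|F\|_\cT:=\sup_{T\in\cT}\|F(T)\|$. Given $\epsilon>0$, there is a contractive $a\in\bH^\infty_d$ with $a(0)\neq0$ so that
$$ \|F\|_\cT\leq\|a^{-1}F(y)a\|\leq(1+\epsilon)\max\{\|F\|,\|F\|_\cT\} $$
for every matrix $F$ over $\bH^\infty_m$. The value $\infty$ is allowed.
\end{prop}

A point $X$ is intertwined with $y$ by a co-analytic operator. The main observation is that an analytic operator does the same up to an error which is small in norm.

\begin{lemma} \label{peak}
Let $X\in\B^m_\ell$. There are column multipliers $p_N:\bH^2_d\to\bH^2_d\otimes\C^\ell$ and isometries $\zeta_N:\C^\ell\to\bH^2_d$ so that, for every matrix $F$ over $\bH^\infty_m$:
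\begin{enumerate}
\item[\emph{(i)}] the $p_N$ are uniformly bounded and $p_N\to0$ strongly;
\item[\emph{(ii)}] $\|p_NF(y)-F(X)p_N\|\leq2\ell N^{-1/2}\|F\|$;
\item[\emph{(iii)}] $\zeta_N^*F(y)=F(X)\zeta_N^*$;
\item[\emph{(iv)}] $\|p_N^*Bp_N\zeta_N-\zeta_NB\|\to0$ for every $B\in\C^{\ell\times\ell}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v:=(v_1,\dots,v_\ell)$ and $\Delta:=(I-\sum X_jX_j^*)^{1/2}$. Following Popescu's Poisson kernel construction \cite{Pop-Poisson}, define a row multiplier by a sum over words,
$$ c=(c_1,\dots,c_\ell):=\sum_\omega y^\omega v\,\Delta(X^\omega)^*. $$
The isometries $y^\omega v$ have orthogonal ranges. Hence $c^*c=\sum X^\omega\Delta^2(X^\omega)^*=I$ and $y_j^*c=cX_j^*$, so that
\begin{equation} \label{coan}
c^*F(y)=F(X)c^*.
\end{equation}
The function $w:=\ell^{-1/2}\sum_iv_ic_i$ is inner and vanishes at $0$, so it is a unilateral shift. Also $w^*v_i=\ell^{-1/2}c_i^*$. Put
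$$ \rho:=\frac1N\sum_{j=0}^{N-1}w^j,\qquad\tau:=\rho w,\qquad p_N:=\sqrt\ell\,\big(\rho v_i\big)_{i=1}^\ell. $$
Then $\|\rho\|=\|\tau\|=1$, and $\rho\to0$ strongly by the mean ergodic theorem. This proves (i).

The spaces $w^j\ker w^*$ are mutually orthogonal, so $\|\rho(I-ww^*)\|=N^{-1/2}$. The $i$th entry of $p_N-(\tau\otimes I)c^*$ is $\sqrt\ell\,\rho(I-ww^*)v_i$. Therefore
\begin{equation} \label{near}
\|p_N-(\tau\otimes I)c^*\|\leq\ell N^{-1/2}.
\end{equation}
Since $\tau\otimes I$ commutes with $F(X)$, (ii) follows from (\ref{coan}) and (\ref{near}).

Choose a unit vector $\eta$ with $\|\tau^*\tau\eta-\eta\|<1/N$, and let $\zeta_Ne:=c(\eta\otimes e)$. Then (iii) follows from (\ref{coan}). By (\ref{near}), $p_N^*Bp_N\zeta_Ne=c(\tau^*\tau\eta\otimes Be)+o(1)$, which gives (iv).
\end{proof}

\begin{proof}[Proof of Proposition \ref{weights}]
Fix a representation $T=SXS^{-1}$ of each $T\in\cT$. List these as $T_n=S_nX_nS_n^{-1}$, each one occurring infinitely often, and put $B_n:=S_n^*S_n$. We construct Toeplitz operators
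$$ P_0:=I,\qquad P_n:=P_{n-1}+q_n^*q_n,\qquad q_n:=M_nS_np_N. $$
Here $p_N$ and $\xi_n:=\zeta_N$ come from Lemma \ref{peak} for $X_n$. The numbers $M_n>0$ and $N=N(n)$ will be chosen so that
\begin{gather}
\|q_nF(y)-F(T_n)q_n\|\leq\epsilon2^{-n}\|F\|, \label{upper}\\
\langle1,P_n^{-1}1\rangle>\tfrac12,\qquad\big\|M_j^2\,\xi_j^*P_n^{-1}\xi_j-B_j^{-1}\big\|<1/j\quad(j\leq n). \label{lower}
\end{gather}
First choose $M_n$ so that
$$ \big\|M_n^2(t+M_n^2B_n)^{-1}-B_n^{-1}\big\|<1/n\qquad\text{for }t=1\text{ and }t=\|P_{n-1}\|. $$
Now let $N\to\infty$. Part (ii) of the lemma gives (\ref{upper}). By part (i), $P_n^{-1}\to P_{n-1}^{-1}$ strongly, so the strict inequalities obtained at stage $n-1$ persist. By part (iv), $\xi_n^*(t+q_n^*q_n)^{-1}\xi_n\to(t+M_n^2B_n)^{-1}$ for $t>0$. Since
$$ (\|P_{n-1}\|+q_n^*q_n)^{-1}\leq P_n^{-1}\leq(1+q_n^*q_n)^{-1}, $$
the case $j=n$ of (\ref{lower}) also holds for large $N$.

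By (B3), $P_n^{-1}=a_na_n^*$ for an invertible contractive $a_n\in\bH^\infty_d$. Pass to a subsequence along which $a_n\to a$ coefficientwise. By (B1), $P_n^{-1}\to aa^*$ weakly along this subsequence. In particular $|a(0)|^2=\|a^*1\|^2\geq\frac12$, so $a_n^{-1}\to a^{-1}$ coefficientwise.

For the upper bound, let $C:=\max\{\|F\|,\|F\|_\cT\}$ be finite. We have $\|a_n^{-1}x\|=\|(x,q_1x,\dots,q_nx)\|$. By (\ref{upper}),
$$ \|a_n^{-1}F(y)x\|\leq C\|a_n^{-1}x\|+\epsilon\|F\|\,\|x\|\leq(1+\epsilon)C\|a_n^{-1}x\|. $$
So $\|a_n^{-1}F(y)a_n\|\leq(1+\epsilon)C$, and this bound passes to the coefficientwise limit.

For the lower bound, suppose that $F(y)a=ag$ with $\|g\|\leq1$. Then $F(y)aa^*F(y)^*\leq aa^*$. Put $\Gamma_j:=M_j^2\xi_j^*aa^*\xi_j$. Part (iii) of the lemma gives
$$ F(X_j)\Gamma_jF(X_j)^*\leq\Gamma_j, $$
while $\|\Gamma_j-B_j^{-1}\|\leq1/j$ by (\ref{lower}). Let $j\to\infty$ through the indices of a fixed $T=SXS^{-1}$. We obtain $F(X)(S^*S)^{-1}F(X)^*\leq(S^*S)^{-1}$, which says that $\|F(T)\|\leq1$.
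\end{proof}

\begin{proof}[Proof of Theorem \ref{masa}]
(i) The subalgebra is $\cC\cap\bH^\infty_d$, with $\cC$, $\cA$ and $T_k\in\C^{n_k\times n_k}$ as in Theorem \ref{structure}. The algebra $\cA$ is closed in $\sO(\D)$, so $\cA\cap H^2$ is closed in $H^2$. For $M\in\N$, let $\cH_{k,M}$ be $H^2\otimes\C^{n_k}$ with the squared norm
$$ \|u\|_{H^2}^2+M\|u(T_k)\|^2,\qquad u(T):=\sum_jT^j\widehat u_j. $$
Then $\cH:=(\cA\cap H^2)\oplus\bigoplus_{k,M}\cH_{k,M}$ is sub-Hardy. Since $(\psi u)(T)=\psi(T)u(T)$, formula (\ref{norms}) gives $\|\widetilde g\|_{\Mult\cH}\leq\|g\|$. Conversely, let $\psi$ be a multiplier. Applying it to $1$ in the first summand shows that $\psi\in\cA$. Applying it to the constants in $\cH_{k,M}$ and letting $M\to\infty$ gives $\|\psi(T_k)\|\leq\|\psi\|_{\Mult\cH}$. Both estimates hold for matrices, so (\ref{norms}) proves (i).

(ii) Let $(x_i,e_i)$ be a dense sequence in $\D\times\ell^2$, and let $k_i\in\cH$ represent $u\mapsto\langle e_i,u(x_i)\rangle$. Let $\Gamma_n$ be the Gram matrix of $k_1,\dots,k_n$ and $D_n:=\operatorname{diag}(x_1,\dots,x_n)$. A matrix $\psi$ over $\sO(\D)$ is a contractive multiplier if and only if
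\begin{equation} \label{pick}
\psi(D_n)\Gamma_n\psi(D_n)^*\leq\Gamma_n\quad\text{for all }n.
\end{equation}
In this case $\|\psi(x)\|\leq1$ on $\D$, so (\ref{pick}) also holds with $\Gamma_n+I/n$ in place of $\Gamma_n$. Conversely, these modified inequalities imply (\ref{pick}), by compressing to a fixed corner and letting $n\to\infty$. Hence, for
$$ \cT:=\big\{(\Gamma_n+I/n)^{-1/2}D_n(\Gamma_n+I/n)^{1/2}:\ n\in\N\big\}, $$
we have $\|\psi\|_\cT=\|\psi\|_{\Mult\cH}\geq\sup_\D\|\psi\|$, with $\|\psi\|_\cT=\infty$ if $\psi$ is not a multiplier. Proposition \ref{weights}, with $m=1$, provides $a$ and the norm estimates.

It remains to prove maximality. Suppose that $g\in\bH^\infty_d$ commutes with $a^{-1}\psi(z_1)a$ for a non-constant multiplier $\psi$. The formal series $aga^{-1}$ commutes with $\psi(z_1)$, so it equals $\phi(z_1)$ for some $\phi$. Setting $z_2=\dots=z_d=0$ gives $\phi(x)=g(x,0,\dots,0)$, so that $\phi\in H^\infty$. Then $\|\phi\|_\cT\leq\|g\|$ by the proposition, and $\phi\in\Mult\cH$.
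\end{proof}

\section{Inner functions and free de Branges--Rovnyak spaces} \label{sect:inner}

The previous construction excludes unwanted functions by making them unbounded. In $\sO_d$ they must be given poles.

\begin{thm} \label{inner}
Let $d\geq2$ and let $\cA\neq\C$ be jet-closed. There are inner functions $h,\Theta\in\bH^\infty_d$, with $h(0)=0$ and $\Theta(0)\neq0$, so that
$$ \Phi(\psi):=\Theta^{-1}\psi(h)\Theta $$
is an isomorphism of $\cA$ onto a maximal abelian subalgebra of $\sO_d$. For every matrix $\psi$ over $\cA$ we have $\|\Phi(\psi)\|=\sup_\D\|\psi\|$, and $\Phi(\psi)$ is inner if $\psi$ is inner.
\end{thm}

We first encode $\cA$ by matrices. For a non-constant polynomial $q$ with zeros in $\D$, let $Y$ be multiplication by the variable on $\sO(\D)/q\sO(\D)$, and let $\cM$ be the image of $\cA$ in this space. Choose an inner product for which $\|Y\|<1$. Since $\cA$ is a unital algebra, $\psi(Y)\cM\subseteq\cM$ if and only if $\psi\in\cA+q\sO(\D)$. These conditions are closed and $\sO(\D)$ is a separable metric space. So there is a countable set of pairs $(Y,\cM)$ with
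\begin{equation} \label{pairs}
\cA=\{\psi\in\sO(\D):\ \psi(Y)\cM\subseteq\cM\text{ for every pair}\}.
\end{equation}
List these pairs, together with the rational numbers $r\in(0,1)$, in one sequence. We call its terms the \emph{data}. The numbers $r$ will ensure that the eigenvalues of $h$ fill the disk.

\subsection{An interpolation problem}

In this subsection we work in $\bH^2:=\bH^2_2$. Let $w$ be an inner free polynomial with $w(0)=0$, let $0<\lambda<1$, and put $s:=\sqrt{1-\lambda^2}$. We call
$$ \cN(w,\lambda):=\ker(w^*-\lambda) $$
an \emph{elementary space}. It is the de Branges--Rovnyak space of the NC rational inner function $(w-\lambda)(1-\lambda w)^{-1}$. It is $R^*$-invariant, and its elements obey
\begin{equation} \label{close}
\|\xi-\lambda w\xi\|=s\|\xi\|.
\end{equation}

Let $V=(V_1,\dots,V_\ell)$ be inner polynomials which vanish at $0$ and have orthogonal ranges, and let $\lambda$ be close to $1$. To each datum we attach a \emph{block}, $(\cE,\cB,A)$. Here $\cE$ is a closed finite sum of elementary spaces, $\cB\subseteq\cE$ is closed and $R^*$-invariant, and $A$ is an operator on $\cB$ commuting with the $R_j^*$.

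\emph{The block of a pair $(Y,\cM)$.} Take $\ell$ to be the size of $Y$. Put $w:=V_1\cdots V_\ell$ and $\cN:=\cN(w,\lambda)$, and define
$$ J:\C^\ell\otimes\cN\to\bH^2,\qquad J(e_i\otimes\xi):=(V_1\cdots V_{i-1})^*\xi. $$
This map intertwines the $R_j^*$. By (\ref{close}), it is within $1-\lambda+s\sqrt\ell$ of the isometry $e_i\otimes\xi\mapsto V_i\cdots V_\ell\xi$. If $w=uu'$, then $u^*$ maps $\cN(uu',\lambda)$ onto $\cN(u'u,\lambda)$, with inverse $\lambda^{-1}u'^*$. So $\Ran J$ is a closed sum of $\ell$ elementary spaces. We set
$$ \cE=\cB:=\Ran J,\qquad A:=J(Y^*\otimes I)J^{-1}. $$

\emph{The block of a number $r$.} Take $\ell=2$ and $\cE:=\cN(V_1,\lambda)$. Let $\cB$ be the closed span of the $R^*$-invariant spaces
$$ \cB(x):=\ker(V_1^*-\lambda)\cap\ker(V_2^*-sx),\qquad x\in\D. $$
We have $\cB(x)=\kappa_x\mathcal W$, where $\kappa_x:=s(1-\lambda V_1-sxV_2)^{-1}$ and $\mathcal W:=\ker V_1^*\cap\ker V_2^*$. Expanding the geometric series gives
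$$ \langle\kappa_x\xi,\kappa_{x'}\xi'\rangle=\frac{\langle\xi,\xi'\rangle}{1-\overline xx'},\qquad\xi,\xi'\in\mathcal W. $$
Thus $\cB\cong H^2\otimes\mathcal W$. We let $A$ act as the scalar $rx$ on $\cB(x)$. This is $r$ times a backward shift, so $\|A\|=r$.

\begin{lemma} \label{blocks}
Let $\cK_0$ be a finite, possibly empty, sum of elementary spaces which is closed and proper, and let $\cK:=\cK_0+\cP_N$. For each datum there is a $\varrho<1$ so that, for every $\delta>0$, the datum has a block with $\|A\|\leq\varrho$ and $\|P_\cK P_\cE\|\leq\delta$.
\end{lemma}
\begin{proof}
Write $\cK_0=\sum\cN_j$ with $\cN_j=\cN(w_j,\lambda_j)$. By (B2) there is an inner $\theta$ with $\theta\bH^2\perp\cK_0$. Since $w_j-\lambda_j$ is bounded below, $\theta=(w_j-\lambda_j)\theta_j$ with $\theta_j\in\bH^\infty_2$. Hence
$$ P_{\cN_j}\theta(tz)=P_{\cN_j}\big(w_j(tz)-w_j\big)\theta_j(tz)\to0 $$
in norm as $t\uparrow1$. Also $\|\theta(tz)\|_2\to1$, and $\theta(tz)$ is a norm limit of polynomials. So there are polynomials $p$ with $\|p\|_2=1$ for which all the operators $P_{\cN_j}p$ have arbitrarily small norm.

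Let $D\geq\max\{N,\deg p\}$ and $V_i:=p\,z_2z_1^{D+i}z_2$. No word occurring in the $V_i$ is a prefix of another, as one sees by locating the first run of more than $D$ letters $z_1$. Hence the $V_i$ are inner, and their ranges are orthogonal to each other and to $\cP_N$. Since $\cK$ is closed, the open mapping theorem gives a constant $C$ with
$$ \|P_\cK x\|\leq C\Big(\|P_{\cP_N}x\|+\sum_j\|P_{\cN_j}x\|\Big). $$
Thus $\|P_\cK V\|$ can be made arbitrarily small. Finally let $\lambda\uparrow1$. The unit vectors of $\cE$ approach $\Ran V$ uniformly, and $\|A\|$ tends to $\|Y\|$ or equals $r$.
\end{proof}

The next proposition alternates commutant lifting with the completion of a strict contraction to an inner column. The latter is the matrix form of adjoining the Sarason function of \cite{JM}.

\begin{prop} \label{interp}
There are blocks $(\cE_k,\cB_k,A_k)$ for the successive data, so that $\C1,\cE_1,\cE_2,\dots$ is a Riesz sequence of subspaces, and an inner multiplier
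$$ U=\begin{pmatrix}h_0&\beta\\a&c\end{pmatrix}:\ \bH^2\otimes\C^2\to\bH^2\otimes(\C\oplus\ell^2), $$
so that $h_0^*=A_k$ and $\beta^*=0$ on each $\cB_k$. Moreover, $h_0=z_1/3$ up to terms of degree at least two, and $\beta(0)=a_1(0)=1/3$, where $a_1$ is the first entry of $a$.
\end{prop}
\begin{proof}
We construct integers $N_0<N_1<\cdots$ and multipliers $U_k$, with two columns and finitely many rows, so that $\|U_k\|<1$ and:
\begin{enumerate}
\item[(a)] $U_k^*(\xi\otimes e_1)=A_j\xi\otimes e_1$ for $\xi\in\cB_j$ and $j\leq k$;
\item[(b)] the top rows of $U_k$ agree with $U_{k-1}$ in all degrees up to $N_{k-1}$;
\item[(c)] each column of $U_k$, truncated at degree $N_k$, has $\|\cdot\|_2^2>1-1/k$.
\end{enumerate}
Start from $U_0:=\frac13\left(\begin{smallmatrix}z_1&1\\1&0\end{smallmatrix}\right)$ and $N_0:=1$.

At stage $k$, put $\cK:=\cP_{N_{k-1}}+\sum_{j<k}\cE_j$. Use Lemma \ref{blocks} to choose the $k$th block, with $\delta\leq2^{-k}$ to be specified. Then
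\begin{equation} \label{riesz}
(1-\delta)(\|x\|^2+\|\xi\|^2)\leq\|x+\xi\|^2\leq(1+\delta)(\|x\|^2+\|\xi\|^2),\qquad x\in\cK,\ \xi\in\cE_k.
\end{equation}
These inequalities give the Riesz property. In particular $\sum_{j\leq k}\cE_j$ is closed and omits $1$, so the lemma applies again at the next stage.

Let $U_{k-1}$ have $m$ rows, and put
$$ \mathcal D:=\cP_{N_{k-1}}\otimes\C^m+\sum_{j<k}\cB_j\otimes e_1\subseteq\cK\otimes\C^m. $$
By (a), $U_{k-1}^*\mathcal D\subseteq\cK\otimes\C^2$. Define $C$ on $\mathcal D+\cB_k\otimes e_1$ to be $U_{k-1}^*$ on the first summand and $\xi\otimes e_1\mapsto A_k\xi\otimes e_1$ on the second. It commutes with the $R_j^*$. Applying (\ref{riesz}) in the domain and in the range gives
$$ \|C\|^2\leq\frac{1+\delta}{1-\delta}\max\{\|U_{k-1}\|,\varrho\}^2, $$
which is less than $1$ for small $\delta$. By (B4), $C$ is a restriction of $U'^*$ for a multiplier with $\|U'\|<1$. By (B3), $I-U'^*U'=W^*W$. Put
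$$ U_k:=\begin{pmatrix}U'\\tW\end{pmatrix},\qquad t^2=\frac k{k+1}. $$
Then (a) and (b) hold, and $U_k^*U_k=t^2+(1-t^2)U'^*U'$. So $\|U_k\|<1$, and (c) holds for large $N_k$.

By (b), the $U_k$, padded with zero rows, converge coefficientwise to a contractive multiplier $U$. Condition (a) and the terms of degree at most one in $U_0$ pass to the limit. By (c), both columns of $U$ have $\|\cdot\|_2=1$. Since $U$ commutes with the $R_j$, it preserves the norm of every vector of the standard basis. A contraction with this property is an isometry.
\end{proof}

\subsection{The two inner functions}

We now adjoin two more variables. The space $\bH^2_4$ is the orthogonal sum of the spaces $\bH^2_2\,\omega$, where $\omega$ runs over the words which do not begin with $z_1$ or $z_2$. Multipliers in $z_1,z_2$ act separately on each summand.

Let $\nu$ be the inner row $(z_3,z_4z_3,z_4^2z_3,\dots)$. Since $c$ involves only $z_1$ and $z_2$, we have $\nu^*c^*c\nu=\|c\|_2^2I$, and $\|c\|_2^2=1-\|\beta\|_2^2<1$. So $\nu c$ has spectral radius less than one, and we may form the feedback connection
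\begin{equation} \label{defh}
h:=h_0+\beta(1-\nu c)^{-1}\nu a\in\bH^\infty_4.
\end{equation}
This function is inner. Indeed, given $x\in\bH^2_4$, the vector $u:=(1-\nu c)^{-1}\nu ax$ obeys $u=\nu(ax+cu)$, and $U(x,u)=(hx,ax+cu)$. Therefore $\|x\|^2+\|u\|^2=\|hx\|^2+\|u\|^2$. The lowest term of $h$ is $z_1/3+z_3/9$, and
\begin{equation} \label{action}
h^*(\xi\omega)=(A_k\xi)\omega,\qquad\xi\in\cB_k.
\end{equation}

Next, summing over those $k$ for which the $k$th datum is a pair $(Y_k,\cM_k)$, put
$$ \cL_n:=\sum_{k\leq n}J_k(\cM_k^\perp\otimes\cN_k),\qquad\cL_\infty:=\overline{\textstyle\bigcup_n\cL_n}. $$

\begin{lemma} \label{scalar}
For $n\leq\infty$ there is a scalar inner $\Theta_n\in\bH^\infty_2$ with $\Theta_n(0)>0$ and $\cL_n^\perp=\Theta_n\bH^2_2$. Writing $\Theta:=\Theta_\infty$, we have $\Theta=\Theta_n\Theta_n'$, where $\Theta_n'$ is inner and $\|\Theta_n'-1\|_2\to0$.
\end{lemma}
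\begin{proof}
Let $R^*$ be the column $(R_1^*,R_2^*)$, a co-isometry with kernel $\C1$. It maps each elementary space $\cN=\cN(w,\lambda)$ onto $\cN\oplus\cN$. To see this, let $x:=R_1\xi_1+R_2\xi_2$ with $\xi_j\in\cN$. Then $R^*(w^*-\lambda)x=0$, so $(w^*-\lambda)x$ is constant. Since $(w^*-\lambda)1=-\lambda$, adding a constant to $x$ places it in $\cN$.

It follows that $R^*\cL_n$ is a dense subspace of $\cL_n\oplus\cL_n$. The Riesz property shows that $\cL_n$ is closed and omits $1$, so $R^*$ is bounded below on it. Hence $R^*\cL_n=\cL_n\oplus\cL_n$.

If $\theta$ is in the wandering space of $\cL_n^\perp$, then $R^*\theta\in\cL_n\oplus\cL_n$. So $R^*\theta=R^*x$ for some $x\in\cL_n$, and $\theta-x$ is constant. Thus $\theta$ is a multiple of $P_{\cL_n^\perp}1$. By (B2), we can take $\Theta_n$ to be the normalization of this vector. Then $\Theta_n\to\Theta$ in $\bH^2_2$. Since $\Ran\Theta\subseteq\Ran\Theta_n$, the operator $\Theta_n':=\Theta_n^*\Theta$ is an inner multiplier, and $\|\Theta_n'-1\|_2=\|\Theta-\Theta_n\|_2$.
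\end{proof}

\begin{proof}[Proof of Theorem \ref{inner}]
Steps 1--4 treat $d=4$, using the functions $h$ and $\Theta$ just constructed.

\emph{Step 1: $\Phi(\cA)\subseteq\sO_4$.} Suppose that $\psi\in H^\infty$ and $\psi(Y_k)\cM_k\subseteq\cM_k$ for $k\leq n$, where $n\leq\infty$. By (\ref{action}), $\psi(h)^*$ acts on each $\cB_k\omega$ as $J_k(\psi(Y_k)^*\otimes I)J_k^{-1}$. So it preserves $\bigoplus_\omega\cL_n\omega$, and $\psi(h)$ preserves $\Theta_n\bH^2_4$. Therefore
$$ \Theta_n^{-1}\psi(h)\Theta_n=\Theta_n^*\psi(h)\Theta_n\in\bH^\infty_4, $$
and this multiplier is unitarily equivalent to a restriction of $\psi(h)$. Taking $n=\infty$, we see that $\Phi$ is completely contractive on $\cA\cap H^\infty$ and preserves inner functions.

Now let $\psi\in\cA$ be arbitrary and let $n$ be finite. Choose polynomials $q_j\to\psi$ in $\sO(\D)$ with $q_j(Y_k)=\psi(Y_k)$ for $k\leq n$. The functions $g_j:=\Theta_n^{-1}q_j(h)\Theta_n$ are holomorphic, and $\det\Theta_n(Z)\cdot g_j(Z)$ converges locally uniformly on each level. Since $\det\Theta_n\not\equiv0$, the maximum principle shows that $g_j$ converges locally uniformly too. Hence $g:=\Theta_n^{-1}\psi(h)\Theta_n\in\sO_4$. Finally, $\Phi(\psi)=\Theta_n'^{-1}g\,\Theta_n'$, and by Lemma \ref{scalar}, $\Theta_n'$ is invertible on any given compact set once $n$ is large. So $\Phi(\psi)\in\sO_4$.

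\emph{Step 2: eigenvalues of $h$.} Identify $X\in\B^2_\N$ with $(X_1,X_2,0,0)$, so that $h(X)=h_0(X)$. Call $X$ \emph{regular} if $\Theta(X)$, $\beta(X)$ and $a_1(X)$ are invertible. Since $0$ is regular, the irregular points on any complex line through $0$ are isolated. Let $\Lambda\subseteq\D$ be the set of eigenvalues of $h(X)$ for regular $X$.

Fix $x_0\in\D$. We claim that there is a line on which $\det(x_0-h(tX))$ has an isolated zero, $t_0$. For $x_0=0$, take $X=(1,0)$ and $t_0=0$. Otherwise write $\overline{x_0}=rx$ with $r\in(0,1)$ rational and $x\in\D$. In the block of $r$, the NC rational function $\kappa_x1$ is an eigenvector of $h_0^*$ with eigenvalue $\overline{x_0}$. By (B5), $x_0$ is an eigenvalue of some $h(X)$. The determinant then vanishes at $t_0=1$ but not at $0$, which proves the claim.

After a substitution $t=t_0+u^k$, the matrix $h(tX)$ has a non-constant holomorphic eigenvalue $x(u)$ with $x(0)=x_0$. For small $u\neq0$, the point $tX$ is regular and the Riesz projection, $E(u)$, of this eigenvalue is holomorphic. In particular, $\Lambda$ contains a punctured neighbourhood of every point of $\D$.

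If $X$ is regular and $h(X)v=xv$, then $\Theta(X)^{-1}v$ is an eigenvector of every $\Phi(\psi)(X)$, with eigenvalue $\psi(x)$. Hence $\|\Phi(\psi)\|\geq\sup_\D\|\psi\|$ for all matrices $\psi$ over $\cA$. Together with Step 1, this proves the norm formula.

\emph{Step 3: a commuting function is a function of $h$.} Let $g\in\sO_4$ commute with a non-constant element of $\Phi(\cA)$. Then $G:=\Theta g\Theta^{-1}$ lies in $\C[[h]]$. We show that $G=\phi(h)$ with $\phi\in\sO(\D)$.

The matrix $G(Z)$ is defined wherever $\Theta(Z)$ is invertible, and it commutes with $h(Z)$ by the identity theorem. Let $X,X'$ be regular and let $H$ be a small rectangular matrix. Consider the point $Z$ with $(Z_1,Z_2)=X\oplus X'$, $Z_3=\left(\begin{smallmatrix}0&H\\0&0\end{smallmatrix}\right)$ and $Z_4=0$. By (\ref{defh}),
$$ h(Z)=\begin{pmatrix}h(X)&K\\0&h(X')\end{pmatrix},\quad K:=\beta(X)Ha_1(X'),\qquad G(Z)=\begin{pmatrix}G(X)&M\\0&G(X')\end{pmatrix} $$
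for some $M$. Commutation gives
$$ h(X)M-Mh(X')=G(X)K-KG(X'). $$
Let $y^*$ be a joint left eigenvector of $(h(X),G(X))$ with eigenvalues $(x,\mu)$. Let $v$ be a joint right eigenvector of $(h(X'),G(X'))$ with eigenvalues $(x,\mu')$. Then $(\mu-\mu')y^*Kv=0$. We can choose $H$ so that $y^*Kv\neq0$, and so $\mu=\mu'$.

There is therefore a function $\phi$ on $\Lambda$ such that, for every regular $X$, $\phi(x)$ is the only eigenvalue of $G(X)$ on the generalized $x$-eigenspace of $h(X)$. In the notation of Step 2,
$$ \phi(x(u))=\frac{\tr\big(G(tX)E(u)\big)}{\tr E(u)} $$
is holomorphic for small $u\neq0$. It is bounded by $\|g(tX)\|$, since $G(tX)$ is similar to $g(tX)$. So $\phi$ is bounded and holomorphic in a punctured neighbourhood of each point of $\D$. It thus agrees, off a discrete set, with an element of $\sO(\D)$, which we again call $\phi$. At the scalar points $X=(t,0)$ near $0$ we have $G(X)=\phi(h(X))$ and $h(X)=t/3+O(t^2)$. Since $G\in\C[[h]]$, it follows that $G=\phi(h)$.

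\emph{Step 4: $\phi\in\cA$.} Fix a pair $(Y,\cM)$, with block $\cE=J(\C^\ell\otimes\cN)$ and $\cN=\cN(w,\lambda)$. The vector $\xi:=(1-\lambda w)^{-1}1\in\cN$ is NC rational. By (B5), for $e\in\cM^\perp$ we can write $J(e\otimes\xi)=K\{X,y,v\}$ with $X\in\B^2_\N$. Choose a polynomial $q$ with $q(Y)=\phi(Y)$ and $q(h(X))=\phi(h(X))$. Then
$$ J(\phi(Y)^*e\otimes\xi)=q(h_0)^*J(e\otimes\xi). $$
Let $g_j$ be the Taylor polynomials of $g(z_1,z_2,0,0)$. Using $\phi(h)\Theta=\Theta g$, we find for every polynomial $p$ in $z_1,z_2$ that
\begin{align*}
\big\langle J(\phi(Y)^*e\otimes\xi),\Theta p\big\rangle&=y^*\phi(h(X))\Theta(X)p(X)v\\
&=y^*\Theta(X)g(X)p(X)v=\lim_j\big\langle J(e\otimes\xi),\Theta g_jp\big\rangle=0.
\end{align*}
So $J(\phi(Y)^*e\otimes\xi)$ lies in $\cL_\infty\cap\cE$, which equals $J(\cM^\perp\otimes\cN)$ by the Riesz property. Hence $\phi(Y)^*\cM^\perp\subseteq\cM^\perp$. By (\ref{pairs}), $\phi\in\cA$ and $g=\Phi(\phi)$. Thus $\Phi(\cA)$ is maximal abelian in $\sO_4$.

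\emph{Step 5: arbitrary $d\geq2$.} For a series $F$ in four variables put
$$ F^\sharp:=F(z_1z_1,z_1z_2,z_2z_1,z_2z_2). $$
By (B6), this substitution preserves norms and inner functions, and clearly it maps $\sO_4$ into $\sO_d$. Conversely, suppose that $F^\sharp\in\sO_d$. Given $X=(X_{11},X_{12},X_{21},X_{22})$ of row norm less than $t^2<1$, put
$$ Z_i:=\begin{pmatrix}0&t^{-1}(X_{i1},X_{i2})\\tE_i&0\end{pmatrix}\quad(i=1,2),\qquad Z_3=\dots=Z_d=0, $$
where $E_1,E_2:\C^n\to\C^{2n}$ are the coordinate inclusions. Then $Z\in\B^d_{3n}$, and $Z_iZ_j$ is block diagonal with first block $X_{ij}$. So the series for $F(X)$ is a corner of the series for $F^\sharp(Z)$. Hence $F\in\sO_4$ and $\|F\|\leq\|F^\sharp\|$.

The lowest term of $(\Theta^{-1}h\Theta)^\sharp$ is $z_1^2/3+z_2z_1/9$, which is not a square. Hence any series commuting with $\Phi(\cA)^\sharp$ has the form $F^\sharp$ with $F\in\C[[\Theta^{-1}h\Theta]]$. If $F^\sharp\in\sO_d$, then $F\in\sO_4$, and so $F\in\Phi(\cA)$. Therefore $h^\sharp$ and $\Theta^\sharp$ have the required properties.
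\end{proof}

\section{Applications}

\begin{cor}
Let $\Sigma$ be an open Riemann surface. Then $\sO(\Sigma)$ is isomorphic to a maximal abelian subalgebra of $\sO_d$. If $H^\infty(\Sigma)\neq\C$, then $H^\infty(\Sigma)$ is completely isometrically isomorphic to a maximal abelian subalgebra of $\bH^\infty_d$.
\end{cor}
\begin{proof}
Let $\pi:\D\to\Sigma$ be a holomorphic surjection. The algebra $\sO(\Sigma)\circ\pi$ consists of the functions which are constant on the fibres of $\pi$, so it is jet-closed. Apply Theorem \ref{inner}.
\end{proof}

\begin{cor}
There are commuting inner functions $\theta_1,\theta_2\in\bH^\infty_d$, with $\theta_1^3=\theta_2^2$, so that for no $g\in\sO_d$ are both of them power series in $g-g(0)$.
\end{cor}
\begin{proof}
Apply Theorem \ref{inner} to $\cA=\{\psi:\psi'(0)=0\}$, and let $\theta_1:=\Phi(x^2)$ and $\theta_2:=\Phi(x^3)$. Such a $g$ would commute with $\theta_1$, so that $g=\Phi(\psi)$ with $\psi\in\cA$. The order of $\psi-\psi(0)$ at $0$ would then be at least two and would divide both $2$ and $3$.
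\end{proof}

\begin{cor} \label{domains}
Let $\cH$ be a reproducing kernel Hilbert space of holomorphic functions on a domain $\Omega\subseteq\C^n$, with $1\in\cH$ and $\Mult\cH\neq\C$. For every $\epsilon>0$, $\Mult\cH$ is $(1+\epsilon)$-completely isomorphic to a maximal abelian subalgebra of $\bH^\infty_d$.
\end{cor}
\begin{proof}
By prescribing values on an interpolating sequence for $H^\infty$, we obtain a holomorphic $\gamma:\D\to\Omega$ whose image is dense in some small ball. Composition with $\gamma$ is then injective on $\sO(\Omega)$, and identifies $\cH$ with an analytic Hilbert space, $\cH\circ\gamma$. Since $1\in\cH$, a multiplier of $\cH\circ\gamma$ has the form $\phi\circ\gamma$ with $\phi\in\cH$, and injectivity shows that $\phi\in\Mult\cH$. So the two multiplier algebras coincide, and Theorem \ref{masa} applies.
\end{proof}

Taking $\cH$ to be the Bergman space gives $H^\infty(\Omega)$ for any bounded domain $\Omega$. The multiplier algebra of the Drury--Arveson space is the quotient of $\bH^\infty_d$ by its weak-$*$ closed commutator ideal \cite{DP-alg}. By the corollary, it is also isomorphic to a maximal abelian subalgebra.

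Finally, an \emph{NC domain} in $m$ variables is a set $\Omega=\bigsqcup\Omega_n$ of $m$-tuples of matrices, closed under direct sums, whose levels are open and connected. We write $H^\infty(\Omega)$ for its algebra of bounded NC functions. These are holomorphic on each level \cite{KVV}.

\begin{cor} \label{universal}
Let $\Omega$ be an NC domain containing $\delta\B^m_\N$ for some $\delta>0$. For every $\epsilon>0$, $H^\infty(\Omega)$ is $(1+\epsilon)$-completely isomorphic to a weak-$*$ closed unital subalgebra of $\bH^\infty_2$.
\end{cor}
\begin{proof}
Rescale so that $\delta=1$. Restriction to the row-ball is then a complete contraction of $H^\infty(\Omega)$ into $\bH^\infty_m$. For each $Z$ in a countable dense subset of each $\Omega_n$, choose a holomorphic $\gamma:\D\to\Omega_n$ with $\gamma(0)=0$ which passes through $Z$. To find one, join $0$ to $Z$ by a polynomial path and compose with a Riemann map onto a thin neighbourhood of $[0,1]$.

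Let $T_{\gamma,N}$ be the compression of multiplication by $\gamma$, on $H^2\otimes\C^n$, to the polynomials of degree at most $N$. This tuple is jointly nilpotent, so it is similar to a point of $\B^m_\N$. Moreover, $F(T_{\gamma,N})$ is the compression of multiplication by $F\circ\gamma$. For the set $\cT$ of all these tuples we therefore have $\|F\|_\cT=\sup_\Omega\|F\|$. Proposition \ref{weights} gives the embedding $F\mapsto a^{-1}F(y)a$.

By Montel's theorem, closed balls of $H^\infty(\Omega)$ are compact for coefficientwise convergence, and the embedding is coefficientwise continuous. Its range is weak-$*$ closed by the Krein--Smulian theorem.
\end{proof}

This applies, for example, to the NC polydisk and to the unit ball of every finite--dimensional operator space.

\end{document}
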